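\documentclass[reqno,tbtags]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\trn}{\mathrm{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
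\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Car}{Car}
\DeclareMathOperator{\car}{car}

\begin{document}
\title[Determinants and matricial Carath\'eodory numbers]{Positive Determinantal Representations and the Truncated Matricial Moment Problem in Two Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the number of atoms needed to solve a truncated moment problem whose moments are Hermitian $q\times q$-matrices.
Let $B(m)$ be the largest finite number of real zeros of a nonnegative ternary form of degree $m$.

We prove that for ternary forms of even degree $d$ with $qd\geq12$ the number of atoms needed in the worst case is exactly $B(qd)$.
If atoms are counted with their ranks, it lies between $B(qd)$ and $B(qd)+q$.
There are parallel results on the sphere, and they apply to the length of separable states on $\dC^2\otimes\dC^q$.
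The second main result says that every nonnegative ternary form of degree $2q$ is the determinant of a positive semidefinite Hermitian $q\times q$-matrix of quadratic forms.
\end{abstract}

\maketitle

\section{Introduction}
We work in the framework of M\"adler and Schm\"udgen \cite{MS}.
Let $E$ be a finite-dimensional space of real functions on a space $\cX$.
Denote by $\cE=\cH_q(E)$ the Hermitian $q\times q$-matrices over the complexification of $E$.
For a point $x\in\cX$ and a matrix $P\succeq O$ we set $\ell_{x,P}(F):=\tr(F(x)P)$, $F\in\cE$.
By the matricial Richter--Tchakaloff theorem \cite[Theorem~5.1]{MS}, the moment functionals on $\cE$ are the finite sums
\begin{equation}\label{atomic}
\Lambda=\sum\nolimits_{j=1}^N\ell_{x_j,P_j}.
\end{equation}
The least possible $N$ in \eqref{atomic} is denoted by $\car(\Lambda)$ and the least possible value of $\sum_j\rank P_j$ by $\Car(\Lambda)$.
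These are the \emph{Carath\'eodory numbers} of $\Lambda$.
They were introduced in \cite{MS}, where the bound
\begin{equation}\label{richter}
\car(\Lambda)\leq\Car(\Lambda)\leq q^2\dim E
\end{equation}
was proved and the problem of finding finer estimates was raised.
We treat this problem for polynomials on the real projective plane and on the two-dimensional sphere.

For $q=1$ Carath\'eodory numbers have been studied in \cite{DioS,RienerS,DioK}.
We use two ideas from this work: lower bounds come from nonnegative polynomials with many zeros \cite{DioS}, and Petrovsky's inequality provides upper bounds in the plane \cite{RienerS}.
The relevant invariant is
\[
B(m):=\max\{\#f^{-1}(0)\colon f\geq0\text{ on }\cX,\ \deg f=m,\ f^{-1}(0)\text{ finite}\}.
\]
For ternary forms it goes back to Choi, Lam, and Reznick \cite{CLR}, and by \cite{BDIM},
\begin{equation}\label{bdim}
\tfrac43k^2-o(k^2)\leq B(2k)\leq\tfrac32k(k-1)+1 .
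\end{equation}
For linear functions on the sphere, $\Car(\Lambda)$ is the length of a separable state on $\dC^2\otimes\dC^q$; see \cite{ChenD,HaK} for results on lengths.
We know of no published result that describes the dependence of the Carath\'eodory numbers on $q$ in two or more variables.

The link between the matricial and the scalar problem will be the determinant.
It is classical that complex ternary forms are determinants of linear matrices \cite{Dickson}.
Chiantini and Migliore \cite{ChiantiniM} treated general complex forms and entries of higher degree, and definite linear representations of hyperbolic forms are the subject of the Helton--Vinnikov theorem \cite{HeltonV}.
Buckley and \v Sivic \cite{BuckleyS} considered the question whether nonnegative forms are determinants of positive semidefinite \emph{real symmetric} quadratic matrices.
Br\"user and Kummer \cite{BrueserK} proved this for smooth quartics and disproved it for the Robinson sextic.
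We shall see that Hermitian matrices always suffice.

The paper is organized as follows.

Section~\ref{prelim} fixes notation, and Section~\ref{zeros} contains three lemmas on $B(m)$.

In Section~\ref{determinants}, we prove our first main result (Theorem~\ref{detthm}): \emph{Every nonnegative ternary form of degree $2q$ is the determinant of a positive semidefinite Hermitian $q\times q$-matrix of quadratic forms.}
On the sphere the corresponding statement holds for entries of any degree $d$.
In Section~\ref{higher}, we treat ternary entries of degree $d>2$.
There we obtain representations on a Zariski open set which contains nonnegative forms with $B(qd)$ zeros.

In Section~\ref{coreset}, we compress the core set iteration of \cite{MS} into scalar forms of degree $qd$.
Their orders of vanishing control the ranks of all possible masses.

Section~\ref{carnumbers} contains our second main result (Theorem~\ref{main} and Corollary~\ref{maincor}).
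Let $\car(q,d)$ and $\Car(q,d)$ be the maxima of $\car(\Lambda)$ and $\Car(\Lambda)$ for size $q$ and degree $d$.
Then
\[
\car(q,d)=B(qd)\qquad\text{and}\qquad B(qd)\leq\Car(q,d)\leq B(qd)+q .
\]
This holds for $qd\geq12$ on the projective plane and for large $qd$ on the sphere.
Thus the number of atoms depends only on the product of the matrix size and the degree.
We do not evaluate the scalar invariant $B$, and the gap $q$ for $\Car$ remains open.

Section~\ref{examples} gives examples, among them separable states and polynomials in more than two variables.

Except in Example~\ref{nvar}, we are always in one of the following two cases:
\begin{itemize}
\item[(P)] $S$ is the complex projective plane, $\kappa:=1$, and $d\geq2$ is even;
\item[(S)] $S$ is the quadric $x_0^2=x_1^2+x_2^2+x_3^2$ in $\dP^3(\dC)$, $\kappa:=2$, and $d\geq1$.
\end{itemize}
In both cases $\cX$ is the set of real points of $S$, $E_n$ is the space of real forms of degree $n$ on $S$, and $\cE:=\cH_q(E_d)$.
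From Section~\ref{determinants} on, $m:=qd$.

\section{Preliminaries}\label{prelim}
In case (P), forms of even degree are regarded as functions on $\cX$ by evaluation at unit vectors.
In case (S) we put $x_0=1$, so $E_n$ consists of the polynomials of degree at most $n$ on the unit sphere.
In this case we also identify $S$ with $\dP^1\times\dP^1$ and $\cX$ with the set of points $(z,\ov z)$.
Then $E_n$ is the space of real-valued forms of bidegree $(n,n)$ in $z=(z_0,z_1)$ and $\ov z$.

In both cases each effective divisor which is invariant under conjugation is the divisor of a real form.
Two forms of degrees $n$ and $e$ without a common component have $\kappa ne$ common zeros, counted with multiplicity.
A real form with finitely many real zeros does not change its sign.
Each nonnegative form $f\neq0$ can be written as
\begin{equation}\label{hg}
f=h^2g,\qquad h=h_1^{m_1}\dotsm h_r^{m_r},
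\end{equation}
where $g\geq0$ has finitely many real zeros and the real forms $h_i$ define distinct irreducible curves with infinitely many real points.
A form is called \emph{reduced} if its divisor is reduced.
This is an open condition.
The real zeros of a nonnegative form are singular points, so a reduced nonnegative form has only finitely many.

\begin{lem}\label{interpol}
Let $f\in E_m$ be reduced.
At each singular point of the complex curve $C=\{f=0\}$, say of multiplicity $n$, let a jet of order $n-2$ be given.
Then some complex form of degree $m$ has all these jets.
At points where $f=u^2+w^{2k}$, $k\geq2$, in local coordinates, the derivative with respect to $w$ can be prescribed in addition.
\end{lem}
\begin{proof}
Let $\cJ\subseteq\cO_C$ be the conductor of the normalization $\nu\colon\tilde C\to C$.
By adjunction, $\cJ(m)=\nu_*\omega_{\tilde C}\otimes\omega_S^{-1}$.
Since $\omega_S^{-1}$ is ample, $H^1(\cJ(m))=0$.
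Together with $H^1(\cO_S)=0$ this shows that the forms of degree $m$ map onto $H^0((\cO_C/\cJ)(m))$.
At a point of multiplicity $n$ the conductor lies in the $(n-1)$-th power of the maximal ideal, and for $u^2+w^{2k}$ it is $(u,w^k)$; see \cite[Section~4.8]{Casas}.
\end{proof}

For data invariant under conjugation we obtain a real form by taking real parts.

Let $\fL$ be the cone of moment functionals on $\cE$.
We write $\ell_{x,v}$ for $\ell_{x,vv^*}$.
Since $\cX$ is compact and the identity matrix $I_q$ belongs to $\cE$, the cone $\fL$ and the sets $\{\Lambda\in\fL\colon\car(\Lambda)\leq N\}$ are closed.
For $\Lambda\in\fL$, let $\bW(\Lambda;x)$ be the union of the spaces $\ran\mu(\{x\})$ over all representing measures $\mu$.
Then $\cW(\Lambda):=\{x\colon\bW(\Lambda;x)\neq\{0\}\}$ is the set of atoms of $\Lambda$.
We need the core set theorem in the following form.

\begin{thm}[{\cite[Proposition~7.9, Theorems~8.13 and~8.16]{MS}}]\label{core}
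For each $\Lambda\in\fL$ there are $F_1,\dotsc,F_s\in\cE$ with the following property.
Set $V_0(x):=\dC^q$ and
\[
V_j(x):=\{v\in V_{j-1}(x)\colon v^*F_j(x)v=0\}.
\]
Then, for all $x\in\cX$, the form $F_j(x)$ is positive semidefinite on $V_{j-1}(x)$, so that $V_j(x)$ is its radical there, and $V_s(x)=\bW(\Lambda;x)$.
\end{thm}

In particular, the set $\{(x,v)\colon v\in\bW(\Lambda;x)\}$ is closed.

For $\Lambda\in\fL$ and $x\in\cX$, the set $K(x):=\{P\succeq O\colon\Lambda-\ell_{x,P}\in\fL\}$ is compact and convex.
Let $P(x)$ be the point of $K(x)$ at which the strictly concave function $\log\det(I_q+P)$ is maximal, and define
\[
\Lambda_x:=\Lambda-\ell_{x,P(x)}.
\]

\begin{lem}\label{maxmass}
We have $\bW(\Lambda_x;y)\subseteq\bW(\Lambda;y)$ for $y\in\cX$, $\bW(\Lambda_x;x)=\{0\}$, and $\rank P(x)\leq\dim\bW(\Lambda;x)$.
If $\Lambda$ is an inner point of $\fL$, then $x\mapsto\Lambda_x$ is continuous.
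\end{lem}
\begin{proof}
If $\mu$ represents $\Lambda_x$, then $\mu+P(x)\delta_x$ represents $\Lambda$.
Further, $P(x)+\mu(\{x\})\in K(x)$, so $\mu(\{x\})=O$ by maximality.
This gives the first three assertions.
The sets $K(x)$ are uniformly bounded and have a closed graph.
If $\Lambda$ is an inner point, $P\in K(x)$, and $0\leq t<1$, then $tP\in K(x')$ for $x'$ near $x$.
Hence $K(x)$ depends continuously on $x$, and so does the unique maximizer $P(x)$.
\end{proof}

\section{Zeros of nonnegative forms}\label{zeros}
In this section $m$ is any degree, even in case (P).
We use the Poincar\'e--Miranda theorem:
a continuous map $\phi\colon\prod_j[-\eta_j,\eta_j]\to\dR^N$ has a zero if $\pm\phi_j(t)\geq0$ whenever $t_j=\pm\eta_j$.

\begin{lem}\label{nodal}
There is a nonnegative $f\in E_m$ with $N=B(m)$ zeros such that these are ordinary nodes and the complex curve $f=0$ has no other singular point.
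The complex forms near $f$ which are singular near each of these zeros form a complex manifold $\cN$ of codimension $N$.
The real members of $\cN$ have the same properties as $f$.
\end{lem}
\begin{proof}
Take a nonnegative form with $N$ zeros $z_1,\dotsc,z_N$.
Pass to its reduction and multiply by a general positive form of the missing degree.
This gives a reduced nonnegative $f_0\in E_m$ with the same zeros.
By Lemma~\ref{interpol} there are $e_j\in E_m$ with $e_j(z_i)=\delta_{ij}$.
Choose disjoint closed discs $U_i$ around $z_i$ on which $\sum_j|e_j-\delta_{ij}|\leq\frac12$.

Let $\Sigma$ be the semialgebraic set of all $g$ in a small ball around $f_0$ such that $\min_{U_i}g=0$ for all $i$.
Each $g\in\Sigma$ is nonnegative and reduced.
By the maximality of $N$, it has exactly one zero $z_i(g)$ in each $U_i$.
If $\eta$ is small and $\sup|g-f_0|<\eta/2$, the Poincar\'e--Miranda theorem yields $t\in[-\eta,\eta]^N$ with $g+\sum_jt_je_j\in\Sigma$.
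Hence $\Sigma$ has codimension at most $N$.

Assume that every $g\in\Sigma$ has a singular point $p(g)$ which is nonreal or has a degenerate Hessian.
By cell decomposition, $\Sigma$ contains a manifold of codimension at most $N$ on which $z_i(g)$ and a choice of $p(g)$ are differentiable.
We differentiate the equations $g=0$, $\nabla g=0$ at these points.
It follows that each tangent vector $\dot g$ vanishes at all $z_i(g)$ and at $p(g)$, and that its derivative at $p(g)$ vanishes on the kernel of the Hessian.
A degenerate real zero has multiplicity at least $4$ or is of type $u^2+w^{2k}$, $k\geq2$.
So Lemma~\ref{interpol} shows that we have found $N+1$ independent conditions on $\dot g$, a contradiction.
This proves the existence of $f$.

Near $f$, the $N$ critical values at the critical points close to the nodes are holomorphic functions of the form.
Their differentials at $f$ are the evaluations at the nodes, which are independent.
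The remaining assertions follow.
\end{proof}

The next proof is a deformation to the normal cone, a technique which is also used in \cite{BDIM}.

\begin{lem}\label{growth}
For $0\leq2e\leq m$ we have $B(m)\geq B(m-2e)+\kappa e(m-e)$.
\end{lem}
\begin{proof}
It suffices to prove $B(m+2)\geq B(m)+\kappa(m+1)$.
Let $f$ be as in Lemma~\ref{nodal}.
Choose $y\in E_1$ such that $D=\{y=0\}$ is a real line, respectively a circle, which meets $\{f=0\}$ transversally.
The $\kappa m$ intersection points are nonreal.
Choose $p\in E_{m+1}$ with $\kappa(m+1)$ simple real zeros on $D$.
By interpolation on $D\cong\dP^1$, there is $g_1\in E_{m+1}$ which equals $\mathrm ip$ at one point of each conjugate pair of intersection points.
Then $g_1^2+p^2=fg_0$ on $D$ for some $g_0\in E_{m+2}$.
Set
\[
f_\eps:=y^2f+2\eps yg_1+\eps^2g_0 .
\]
Away from $D$, the limit $y^2f$ has $B(m)$ nondegenerate zeros.
Near $D$ we take $y$ as one of two local coordinates and substitute $y=\eps\eta$.
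Then $\eps^{-2}f_\eps$ extends analytically to $\eps=0$, where it is
\[
f\cdot(\eta+g_1/f)^2+p^2/f\qquad\text{with }f,g_1,p\text{ restricted to }D.
\]
This function is nonnegative and has $\kappa(m+1)$ zeros, all nondegenerate.

At $\eps=0$ the first group of critical values does not depend on $g_0$ and can be varied freely by changing $f$.
The second group can be varied freely by changing $g_0$.
By the implicit function theorem we can change $f$ and $g_0$ by $O(\eps)$ such that all these critical values of $f_\eps$ are zero.
Fix a large $K$ and a small $\delta>0$.
Where $K\eps\leq|y|\leq\delta$, the term $y^2f$ dominates and $f_\eps>0$.
In the regions $|y|\leq K\eps$ and $|y|\geq\delta$, the two limits show that $f_\eps$ is positive except at these critical points.
\end{proof}

\begin{lem}\label{split}
If $g\in E_m$ is nonnegative and has finitely many real zeros, then $\sum_{x\in\cX}\mult_xg\leq2B(m)$.
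\end{lem}
\begin{proof}
Multiplying two forms after a rotation of one of them, we see that $B(m')+B(m'')\leq B(m'+m'')$.
Since $g$ is a product of reduced nonnegative forms, we can therefore assume that $g$ is reduced.
Let $z_j$ be its real zeros and $2c_j$ their multiplicities.
We construct a nonnegative form close to $g$, hence reduced, with at least $\sum_jc_j$ zeros.

\emph{Step 1.}
Take local coordinates $z=(u,w)$ centered at $z_j$ and discs $U_j=\{|z|\leq r\}$.
For parameters $t_j\in[-1,1]$ and $p_j\in\dR^2$, $|p_j|\leq1$, set
\[
\alpha_j:=\begin{cases}
t_j&\text{if }c_j=1,\\
t_j+\langle p_j,z\rangle-|z|^2&\text{if }c_j=2,\\
u^{2c_j-2}+w^{2c_j-2}&\text{if }c_j\geq3.
\end{cases}
\]
By Lemma~\ref{interpol} there is $\sigma\in E_m$, depending linearly on $(\alpha_j)$, with $\sigma=\alpha_j+O(|z|^{2c_j-1})$ on $U_j$.
We choose $r<\frac14$ so small that for all parameters the remainder is bounded by $\frac12$, $\frac12|z|^2$, and $\frac12\alpha_j$, respectively.
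Then we choose $\lambda>0$ so small that $g':=g+\lambda\sigma$ is always reduced and positive outside the open discs.

For $c_j\leq2$, let $\mu_j$ be the minimum of $g'$ on $U_j$ and $Y_j$ the set of minimizers.
For $c_j=2$ we introduce a further parameter $\zeta_j\in U_j$.
By Kakutani's fixed point theorem the parameters can be chosen such that
\begin{itemize}
\item $t_j$ minimizes $t\mapsto t\mu_j$ on $[-1,1]$,
\item $p_j$ maximizes $p\mapsto\langle p,\zeta_j\rangle$ on the unit disc,
\item $\zeta_j$ lies in the convex hull of $Y_j$.
\end{itemize}
If $\mu_j>0$, then $t_j=-1$ and $g'(z_j)<0$.
If $\mu_j<0$, then $t_j=1$ and $g'>0$ on $U_j$.
Both are absurd, so $\mu_j=0$.

Let $c_j=2$ and assume that $Y_j=\{\zeta_j\}$.
The Hessian of $g'$ at $z=0$ is negative definite, so $\zeta_j\neq0$ and $p_j=\zeta_j/|\zeta_j|$.
But then $g'(\zeta_j)-g'(0)\geq\lambda(|\zeta_j|-\frac32|\zeta_j|^2)>0$, a contradiction.

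Thus $g'\geq0$ has at least $c_j$ zeros in $U_j$ if $c_j\leq2$.
We call these zeros \emph{old}.
If $c_j\geq3$, then $z_j$ is the only zero in $U_j$, and the lowest term of $g'$ there is $\lambda(u^{2n}+w^{2n})$ with $n=n_j:=c_j-1$.

\emph{Step 2.}
For each $j$ with $c_j\geq3$, let $Q$ be a monic polynomial with $n$ distinct real roots of sum zero.
Let $L_i$ be the Lagrange polynomials, of degree $2n-2$, for the $n^2$ common zeros of $Q(u)$ and $Q(w)$.
Choose small discs around these zeros such that $\sum_k|L_k-\delta_{ik}|\leq\frac12$ on the $i$-th disc.
For parameters $|\tau_{ji}|\leq\eta$, the polynomial
\[
\beta_j:=Q(u)^2+Q(w)^2-u^{2n}-w^{2n}+\sum\nolimits_i\tau_{ji}L_i
\]
has degree at most $2n-2$.
We apply Lemma~\ref{interpol} to $g'$ and let $g''-g'$ have the $(2n-2)$-jets $\lambda\delta^{2n}\beta_j(z/\delta)$ at these points $z_j$ and values $t'_i\in[-\delta^{3/2},\delta^{3/2}]$ at the old zeros, with linear dependence on the data.
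Then $g''-g'=O(\delta^{3/2})$ as $\delta\to0$.
Hence, in the coordinates at $z_j$ and uniformly on bounded sets,
\begin{equation}\label{rescale}
\lambda^{-1}\delta^{-2n}g''(\delta z)=Q(u)^2+Q(w)^2+\sum\nolimits_i\tau_{ji}L_i+O(\delta^{1/2}).
\end{equation}
On a sufficiently small fixed disc around the $i$-th old zero, $|g''-g'-t'_i|\leq\frac12\delta^{3/2}$.
So for small $\delta$ the Poincar\'e--Miranda theorem gives parameters $t',\tau$ for which the minimum of $g''$ is zero on each disc around an old zero and on each rescaled disc.

For $K\delta\leq|z|\leq r$ with $K$ large, $g'\geq\mathrm{const}\cdot|z|^{2n}$ dominates
$g''-g'=O(\delta^2|z|^{2n-2}+\delta^{3/2}|z|^{2n-1})$.
If $\eta$ was chosen small, \eqref{rescale} shows that $g''>0$ for $|z|\leq K\delta$ outside the rescaled discs.
On the rest of $\cX$, $g'$ has a positive lower bound.
Thus $g''\geq0$.
Since $n_j^2\geq c_j$, it has at least $\sum_jc_j$ zeros.
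\end{proof}

\section{Positive determinantal representations}\label{determinants}
Recall that $m=qd$.

\begin{dfn}
A \emph{good representation} of $f\in E_m$ is an element $F\in\cE$ such that $F\succeq O$ on $\cX$, $\det F=f$, and the differential $G\mapsto\tr(\adj(F)G)$ of the determinant maps $\cE$ onto $E_m$.
\end{dfn}

For such $F$ we have $\adj F(x)\neq O$, that is, $\rank F(x)\geq q-1$, for all $x\in\cX$.
For $q=1$ each $f\geq0$ is a good representation of itself, so we assume $q\geq2$ in the proofs of this section and the next.

Let $M$ denote a $(q-1)\times q$-matrix.
Its entries are complex ternary forms of degree $a:=d/2$ in case (P), and complex forms of degree $d$ in $z$ alone in case (S).
Then $M^*M\in\cE$.
Let $v=v(M)$ be the column of signed maximal minors, defined by $\det\binom Mc=cv$ for all rows $c$.
Then $Mv=0$ and $\adj(M^*M)=vv^*$.
Hence
\[
\Phi_\eps(M,G):=\eps^{-1}\det(M^*M+\eps G),\qquad G\in\cE,
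\]
is a real polynomial map of $(\eps,M,G)$ into $E_m$, and $\Phi_0(M,G)=v^*Gv$.
As in Finsler's lemma, only the behavior of $G$ on the kernel of $M$ matters for small $\eps$.

\begin{lem}\label{perturb}
Let $f=\Phi_0(M,G)$ be nonnegative.
Suppose that $v$ has no zero on $\cX$ and that $\Phi_0$ is a submersion at $(M,G)$.
Then $f$ has a good representation.
\end{lem}
\begin{proof}
For small $\eps>0$ the implicit function theorem gives $(M_\eps,G_\eps)$ near $(M,G)$ at which $\Phi_\eps$ is a submersion with value $f$.
Set $F:=\eps^{-1/q}(M_\eps^*M_\eps+\eps G_\eps)$.
Then $\det F=f$, and the differential of $\det$ at $F$ is surjective by the chain rule.
Since $M$ has rank $q-1$ on the compact set $\cX$, each $F(x)$ has $q-1$ positive eigenvalues.
The last one is nonnegative, because $f(x)\geq0$.
\end{proof}

For the next two lemmas we are in case (P).
Let $R=\dC[x_0,x_1,x_2]$, and let $\cA$ be the space of matrices $A=\binom Mc$ with $M$ as above and a last row $c$ of degree $(q+1)a$.
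Then $\det$ maps $\cA$ into $R_m$.
Let $I\subseteq R$ be the ideal generated by the entries of $v$ and $\Gamma(A)\subseteq\dP^2$ the scheme it defines.
The following lemma turns a complex representation, with no symmetry or positivity, into a positive one.

\begin{lem}\label{hermitize}
Let $f\in E_m$ be nonnegative and $f=\det A$, $A\in\cA$.
Suppose that $\det\colon\cA\to R_m$ is a submersion at $A$ and that $\Gamma:=\Gamma(A)$ is disjoint from its conjugate $\ov\Gamma$.
Then $f$ has a good representation.
\end{lem}
\begin{proof}
Since a curve meets its conjugate, $\Gamma$ is finite.
It has no real points.
By the Hilbert--Burch theorem \cite[Chapter~3]{Eisenbud}, the sequence
\begin{equation}\label{HB}
0\to R(-qa)^{q-1}\xrightarrow{\ \cdot M\ }R(-(q-1)a)^q\xrightarrow{\ \cdot v\ }I\to0
\end{equation}
is exact.
Taking cohomology we see that $I$ is saturated and that $R_t\to H^0(\cO_\Gamma(t))$ is surjective for $t\geq qa-2$.
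The same holds for $\ov I$ and $\ov\Gamma$.

First we show that
\begin{equation}\label{vGv}
E_m\cap I=\{v^*Gv\colon G\in\cE\}.
\end{equation}
Let $g=c'v$ be real.
Then $g$ vanishes on the scheme $\ov\Gamma$ as well.
Near $\ov\Gamma$ the sequence \eqref{HB} is locally split, so $c'=bM$ on $\ov\Gamma$ for a row $b$ of sections of $\cO_{\ov\Gamma}(qa)$.
We lift $b$ to a row of forms.
The entries of $c'-bM$ belong to $\ov I$, that is, $c'-bM=v^*G_0$ for a matrix $G_0$ of forms of degree $2a$.
Thus $g=v^*G_0v$.
Since $g$ is real, $G_0$ can be replaced by its Hermitian part.
This proves \eqref{vGv}.

In particular, $f=v^*Gv$ with $G\in\cE$.
From $(v^*G-c)v=0$ and \eqref{HB} we get $v^*G=c+bM$ for some row $b$.
Let $g\in E_m$.
By assumption, $g=\dot cv+c\dot v$, where $\dot v$ is the derivative of $v$ in some direction $\dot M$.
Since $M\dot v=-\dot Mv$, the derivative of $\Phi_0$ in the direction $(\dot M,O)$ is
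\[
\dot v^*Gv+v^*G\dot v\equiv c\dot v\equiv g\pmod I .
\]
By \eqref{vGv}, it differs from $g$ by a form $v^*\dot Gv$, $\dot G\in\cE$.
Hence $\Phi_0$ is a submersion at $(M,G)$ and Lemma~\ref{perturb} applies.
\end{proof}

\begin{lem}\label{irred}
Let $f\in R$ be an irreducible form of degree $n\geq q$.
Then $f=\det A$, where the first $q-1$ rows of $A$ are linear and the last has degree $n-q+1$.
One can achieve that $\Gamma(A)\cap\ov{\Gamma(A)}=\emptyset$ and that the determinant on such matrices is a submersion at $A$.
\end{lem}
\begin{proof}
We have $\dim R_{q-2}=\binom q2$, and no nonzero form of degree $q-2$ vanishes on the curve $f=0$.
So we can choose, one after another, $\binom q2$ smooth points of this curve which lie on no curve of degree $q-2$, and whose set $\Gamma$ is disjoint from $\ov\Gamma$.
Modulo a general linear form, the ideal $I$ of $\Gamma$ is the $(q-1)$-th power of the maximal ideal in two variables.
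Hence $I$ has a resolution \eqref{HB} with $a=1$ and is generated by the entries of $v(M)$; see \cite[Chapter~3]{Eisenbud}.
Since $f\in I$, we get $f=cv=\det A$.

For $f'$ near $f$, the points can be moved holomorphically to a set $\Gamma'$ on the curve $f'=0$.
The graded pieces of the ideal of $\Gamma'$ and the space of linear syzygies have constant dimensions.
So $M$ and $c$ can be continued holomorphically in $f'$.
Thus the determinant has a local section through $A$, and it is a submersion there.
\end{proof}

For $n=q$ this contains the classical theorem of \cite{Dickson}.
Now we can prove the first main result.

\begin{thm}\label{detthm}
\textup{(a)} Every nonnegative ternary form of degree $2q$ is the determinant of a Hermitian $q\times q$-matrix of quadratic forms which is positive semidefinite on $\dR^3$.

\textup{(b)} In case \textup{(S)}, for all $q$ and $d$, every nonnegative $f\in E_{qd}$ has a good representation.
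\end{thm}
\begin{proof}
(a):
Let $f\neq0$.
The nonreal irreducible factors of $f$ occur in conjugate pairs, and a real irreducible factor of odd multiplicity cannot change its sign.
So $f$ is a product of forms $h\ov h$ with $h$ irreducible and of nonnegative forms which are irreducible over $\dC$.
By taking direct sums it suffices to treat these two types.
For the first, write $h=\det A$ with $A$ linear by Lemma~\ref{irred} and take $A^*A$.
For the second, combine Lemmas~\ref{irred} and~\ref{hermitize}.

(b):
Let the $i$-th row of $M$ have the entries $z_1^d$ and $-z_0^d$ in the columns $i$ and $i+1$, and zeros elsewhere.
Up to sign, $v_j=z_0^{d(q-j)}z_1^{d(j-1)}$, so $v$ has no zero.
Each monomial of degree $qd$ in $z$ is a multiple of some $v_j$.
Hence each element of $E_m$ is of the form $v^*G_0v$ with entries of bidegree $(d,d)$, and we can pass to the Hermitian part of $G_0$.
Thus the linear map $\Phi_0(M,\cdot)$ is surjective and Lemma~\ref{perturb} applies.
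\end{proof}

For $d=1$, the matrix $M$ in (b) describes the familiar inclusion of $\operatorname{Sym}^q\dC^2$ in $\dC^2\otimes\operatorname{Sym}^{q-1}\dC^2$.
A dimension count shows that (a) fails for forms in four or more variables when $q$ is large.

\section{Entries of higher degree}\label{higher}
In this section we are in case (P).
By \cite{ChiantiniM}, a general element of $R_m$ belongs to $\det\cA$.
We need this for forms with many nodes, and we also need the disjointness required in Lemma~\ref{hermitize}.

\begin{dfn}
Let $\cA^-$ be defined as $\cA$, with all degrees lowered by one.
A matrix $A\in\cA$ is called \emph{regular} if $X\mapsto\tr(\adj(A)X)$ maps $\cA^-$ onto $R_{m-1}$.
We denote by $\cU$ the set of nonzero determinants of regular matrices.
\end{dfn}

Multiplying by linear forms we see that $\det$ is a submersion at each regular matrix.
Hence $\cU$ is open.
Being constructible, it is Zariski open in $R_m$.

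\begin{lem}\label{move}
For each $f\in\cU$ there is a regular $A$ with $\det A=f$ and $\Gamma(A)\cap\ov{\Gamma(A)}=\emptyset$.
\end{lem}
\begin{proof}
Let $Z$ be a connected component of the complex manifold of regular matrices with determinant $f$.
We claim that no point $p$ lies in $\Gamma(A)$ for all $A\in Z$.
This is clear if $f(p)\neq0$.
Let $f(p)=0$, fix a representative of $p$ in $\dC^3$, and let $A\in Z$.
By regularity $\adj A(p)\neq O$, so $A(p)$ is a smooth point of the hypersurface $\Delta$ of singular matrices.
Write a tangent vector of $\Delta$ at $A(p)$ as $X(p)$ with $X\in\cA$.
Then $\tr(\adj(A)X)$ vanishes at $p$.
If $l_1,l_2$ are linear forms defining $p$, it therefore equals $\sum_il_i\tr(\adj(A)X_i)$ with $X_i\in\cA^-$.
The matrix $X-l_1X_1-l_2X_2$ is tangent to $Z$ and has the value $X(p)$ at $p$.
So evaluation at $p$ is a submersion from $Z$ to $\Delta$.
The matrices whose first $q-1$ rows are independent are dense in $\Delta$, and the claim follows.

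Consequently, $\Gamma(A)$ avoids any given finite set for general $A\in Z$.
Since $\Gamma(A)\subseteq\{f=0\}$, avoiding one point on each component of this curve gives $A_1\in Z$ with $\Gamma(A_1)$ finite.
Then there is $A_2\in Z$ with $\Gamma(A_2)\cap\ov{\Gamma(A_1)}=\emptyset$.
By elimination theory, the pairs $(A,A')\in Z\times\ov Z$ with $\Gamma(A)\cap\Gamma(A')\neq\emptyset$ thus form a proper analytic subset.
It cannot contain the maximal totally real submanifold $\{(A,\ov A)\colon A\in Z\}$.
\end{proof}

\begin{lem}\label{lines}
If $f\in R_m$ defines $m$ distinct lines, no three of which are concurrent, then $f\in\cU$.
\end{lem}
\begin{proof}
Write $f=p_1\dotsm p_q$, where $\deg p_i$ is the degree of the $i$-th row in $\cA$.
For $i<j$ let $N_{ij}:=\{p_i=p_j=0\}$.
These sets are pairwise disjoint.
We note:
\begin{equation}\label{noether}
\text{A form vanishing on all }N_{ij}\text{ lies in the ideal }(f/p_1,\dotsc,f/p_q).
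\end{equation}
Indeed, by Noether's theorem such a form is $u_qf/p_q+p_qg$.
Then $g$ vanishes on the sets $N_{ij}$ with $j<q$, and induction applies.

Fix $i<j$ and write $p_i=l_0\dotsm l_{a-1}$, $p_j=l'_0\dotsm l'_{n-1}$, where $n\geq a$.
The point $l_\alpha=l'_\beta=0$ is assigned to $N^-$ if $\alpha+\beta<a$ and to $N^+$ otherwise.
The line $l_\alpha=0$ carries $a-\alpha$ points of $N^-$ and $n-a+\alpha$ points of $N^+$.
Interpolating line by line, we see that forms of degree $a-1$ take arbitrary values on $N^-$ and forms of degree $n-1$ take arbitrary values on $N^+$.
For $0\leq k<a$ consider the products
\[
\prod_{\alpha<k}l_\alpha\prod_{\beta<a-k}l'_\beta
\qquad\text{and}\qquad
l\prod_{\alpha>k}l_\alpha\prod_{\beta\geq a-k}l'_\beta,
\]
where $l$ is a general linear form.
They have degrees $a$ and $n$.
Let $b_{ij}$ be a general linear combination of the first products and $b_{ji}$ one of the second.
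Then the zero set of $b_{ij}$ in $N_{ij}$ is $N^-$, and that of $b_{ji}$ is $N^+$.

Let $b=(b_{ij})$ with zero diagonal, and set $A_t:=\diag(p_i+t^2u_i)+tb\in\cA$.
Then $\det A_t=f+t^2\Psi_t(u,b)$, where $\Psi$ is polynomial in $(t,u,b)$ and
\[
\Psi_0(u,b)=\sum_iu_i\frac f{p_i}-\sum_{i<j}b_{ij}b_{ji}\frac f{p_ip_j}.
\]
By \eqref{noether} we can choose $u$ such that $\Psi_0(u,b)=0$.
Now let $\dot u,\dot b$ have degrees lowered by one.
The form $\dot b_{ij}b_{ji}+b_{ij}\dot b_{ji}$ takes arbitrary values on $N_{ij}$.
Further, $f/(p_ip_j)$ has no zero on $N_{ij}$ and vanishes on the other sets $N_{i'j'}$.
Hence, by \eqref{noether}, the linearization of $\Psi_0$ maps these $(\dot u,\dot b)$ onto $R_{m-1}$.

In particular, $\Psi_0$ is a submersion at $(u,b)$.
So for small $t\neq0$ we can solve $\Psi_t=0$ near $(u,b)$, and then $\det A_t=f$.
The surjectivity in the lowered degrees persists, and it means that $A_t$ is regular.
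\end{proof}

\begin{thm}\label{higherthm}
Every nonnegative form in the nonempty Zariski open set $\cU$ has a good representation.
The set $\cU$ contains a reduced nonnegative form with $B(m)$ zeros.
\end{thm}
\begin{proof}
The first assertion follows from Lemmas~\ref{hermitize}, \ref{move}, and~\ref{lines}.
Let $f$ and $\cN$ be as in Lemma~\ref{nodal}, with $\cN$ connected.
By the theorem of Harris \cite{Harris}, the irreducible nodal plane curves of given degree and number of nodes form an irreducible variety.
By Severi's independent smoothing of nodes, its closure contains the nodal unions of lines; see also \cite{Harris}.
The manifold $\cN$ contains the products of all small deformations of the irreducible factors of $f$ within these varieties.
Hence the Zariski closure of $\cN$ contains a form as in Lemma~\ref{lines}, and so $\cN$ meets $\cU$.
The real members of $\cN$ form a maximal totally real submanifold.
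Therefore one of them belongs to $\cU$.
\end{proof}

\section{The determinant of a core set}\label{coreset}
For $\Lambda\in\fL$ we abbreviate $c(x):=\dim\bW(\Lambda;x)$.
Each single matrix $F_j$ in Theorem~\ref{core} may have determinant zero.
We replace the determinant by a mixed discriminant of all of them.

\begin{prop}\label{mixed}
Let $\Lambda\in\fL$.

\textup{(a)} If $c(y)=0$ for some $y\in\cX$, then there is a nonnegative $f\in E_m$, $f\neq0$, with $\mult_xf\geq2c(x)$ for all $x\in\cX$.

\textup{(b)} Let $D\subseteq S$ be an irreducible curve defined by a real form of degree $e$.
If $c(y)=0$ for some smooth real point $y$ of $D$, then $\sum_{x\in D\cap\cX}c(x)\leq\kappa me/2$.
\end{prop}
\begin{proof}
Let $Y=S$ in (a) and $Y=D$ in (b).
Take $F_j$ and $V_j(x)$ from Theorem~\ref{core}.
After dehomogenization, the $F_j$ are Hermitian forms over the function field $\dC(Y)$ with its conjugation.
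Set $W_0:=\dC(Y)^q$ and let $W_j$ be the radical of $F_j$ on $W_{j-1}$.
Outside a proper subvariety $Y'\subset Y$ the spaces $W_j$ and $\ov W_j$ are subbundles, and $W_j$ has the fiber $V_j(x)$ at real points.
Since $c=0$ near $y$, we have $W_s=\{0\}$.
Put $\rho_j:=\dim W_{j-1}-\dim W_j$ and define
\[
f:=\text{the coefficient of }t_1^{\rho_1}\dotsm t_s^{\rho_s}\text{ in }\det(t_1F_1+\dotsb+t_sF_s).
\]
Then $f\in E_m$.

\emph{Step 1: A product formula.}
Let $\gamma(\tau)$ be a holomorphic arc in $Y$, not contained in $Y'$, such that $x:=\gamma(0)$ is real.
Along $\gamma$, the flags $(W_j)$ and $(\ov W_j)$ extend holomorphically to $\tau=0$.
So there are holomorphic invertible matrices $U(\tau)$ and $U'(\tau)$ such that the last $\dim W_j$ columns span $W_j$ and $\ov W_j$, respectively, for every $j$.
We divide $\tilde F_j:=U'^{\trn}(F_j\circ\gamma)U$ into blocks of sizes $\rho_1,\dotsc,\rho_s$.
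By the definition of $W_j$,
\begin{equation}\label{pattern}
\text{the block }(k,l)\text{ of }\tilde F_j\text{ is zero unless }j>\min(k,l)\text{ or }k=l=j.
\end{equation}
Let $H_j$ be the block $(j,j)$ of $\tilde F_j$ and $H:=\diag(H_1,\dotsc,H_s)$.
This matrix is invertible for small $\tau\neq0$.

Give $t_j$ the weight $\alpha_j:=-3^{-j}$.
If $j>\min(k,l)$, then
\begin{equation}\label{weights}
\alpha_j>\tfrac12\alpha_{\min(k,l)}>\tfrac12(\alpha_k+\alpha_l).
\end{equation}
Hence each term in the expansion of $\det\sum_jt_j\tilde F_j$ has weight at least $\sum_j\rho_j\alpha_j$, with equality only if all its factors come from $H$.
Therefore,
\begin{equation}\label{product}
\det U'\,\det U\cdot(f\circ\gamma)=\det H .
\end{equation}
In particular, $f$ does not vanish identically on $Y$.

\emph{Step 2: $\dim\ker H(0)\geq c(x)$.}
For $0<\eps<1$ set $T:=\sum_j\eps^{\alpha_j}F_j(x)$.
Let $\Theta$ be the diagonal matrix with entries $\eps^{-\alpha_k/2}$ in the $k$-th block.
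It is a contraction.
By \eqref{pattern} and \eqref{weights},
\begin{equation}\label{limit}
\Theta\,U'(0)^\trn\,T\,U(0)\,\Theta\to H(0)\qquad(\eps\to0).
\end{equation}
Next we write $T$ in an orthonormal basis adapted to the flag $(V_j(x))$.
Then \eqref{pattern} holds again, with an additional last block for $V_s(x)$.
So
\[
T=\begin{pmatrix}T_{11}&T_{12}\\T_{12}^*&O\end{pmatrix}\quad\text{on }V_s(x)^\bot\oplus V_s(x).
\]
Let $\Theta_x$ be the analogue of $\Theta$ on $V_s(x)^\bot$.
By \eqref{weights}, $\Theta_xT_{11}\Theta_x$ has a positive definite limit and $\Theta_xT_{12}\to O$.
Hence $T_{12}^*T_{11}^{-1}T_{12}\to O$.
Consequently, the norm of $T$ on the $c(x)$-dimensional space
\[
N_\eps:=\{(-T_{11}^{-1}T_{12}w,\,w)\colon w\in V_s(x)\}
\]
tends to zero.
Since $\Theta$ is a contraction, the norm of the matrix in \eqref{limit} on $\Theta^{-1}U(0)^{-1}N_\eps$ tends to zero as well.
This proves the assertion of Step~2.

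\emph{Step 3: Orders of vanishing.}
By Step~2 and \eqref{product}, $f\circ\gamma$ vanishes at $0$ to order at least $c(x)$.
If $\gamma$ is real, we can take $U'=\ov U$ for real $\tau$, and then $H(\tau)\succeq O$.
Thus $f\circ\gamma\geq0$.
Moreover, $w^*H(\tau)w=O(\tau^2)$ for $w\in\ker H(0)$.
So $H(\tau)$ has $c(x)$ eigenvalues of size $O(\tau^2)$, and the order is at least $2c(x)$.

For $Y=S$, general smooth real arcs through $x$ give (a).
For $Y=D$, each real point $x$ lies on a real branch or on two conjugate branches of $D$.
In both cases the local intersection number of $f$ and $D$ is at least $2c(x)$.
Now B\'ezout's theorem gives (b).
\end{proof}

We set
\[
b(m):=\kappa m^2/4+m/2 .
\]

\begin{prop}\label{count}
Let $\Lambda\in\fL$ and $c(y)=0$ for some $y\in\cX$.
Then
\[
\sum\nolimits_{x\in\cX}c(x)\leq B(m)\qquad\text{or}\qquad\Car(\Lambda)\leq\max\{B(m)-1,\,b(m)\}.
\]
\end{prop}
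\begin{proof}
Take $f$ from Proposition~\ref{mixed}(a), write $f=h^2g$ as in \eqref{hg}, and let $e:=\deg h$.
If $e=0$, the first alternative holds by Lemma~\ref{split}.

Let $e\geq1$.
On each curve $D_i=\{h_i=0\}$ choose a smooth real point $y_i$ with $\mult_{y_i}f=2m_i$.
Then $c(y_i)\leq m_i$.
We apply Lemma~\ref{maxmass} successively at $y_1,\dotsc,y_r$.
This removes masses of total rank at most $\sum_im_i\leq e$ and leaves a functional $\Lambda'$ whose function $c'$ satisfies $c'\leq c$ and $c'(y_i)=0$.
By Proposition~\ref{mixed}(b), the sum of $c'$ over the curves $D_i$ is at most $\kappa me/2$.
Off these curves $2c'(x)\leq\mult_xg$.
So Lemma~\ref{split} yields
\begin{equation}\label{Ne}
\Car(\Lambda)\leq e+\kappa me/2+B(m-2e).
\end{equation}
The number $\theta:=\kappa(m-2e)/2$ is a nonnegative integer.
By Lemma~\ref{growth}, the right-hand side of \eqref{Ne} is at most $B(m)-e(\theta-1)$.
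This settles the case $\theta\geq2$.
For $\theta=0$ it equals $b(m)$.
For $\theta=1$ we have $B(m-2e)=1$ and $m\geq3$, so it equals $b(m)+1-1/\kappa-m/2\leq b(m)$.
\end{proof}

\section{The Carath\'eodory numbers}\label{carnumbers}
We now combine the preceding sections to obtain the second main result.

\begin{thm}\label{main}
Let $m=qd$.
In both cases \textup{(P)} and \textup{(S)},
\[
B(m)\leq\car(q,d)\leq\Car(q,d)\leq\max\{B(m),b(m)\}+q .
\]
If $B(m)>b(m)$, then
\[
\car(q,d)=B(m).
\]
\end{thm}
\begin{proof}
By Theorem~\ref{higherthm} in case (P), and by Lemma~\ref{nodal} and Theorem~\ref{detthm}(b) in case (S), some reduced nonnegative form with $N=B(m)$ zeros $z_1,\dotsc,z_N$ has a good representation $F$.
We have $\adj F(z_j)=v_jv_j^*$, where $v_j$ spans $\ker F(z_j)$.
Thus $\ell_{z_j,v_j}(G)$ is the value of $\tr(\adj(F)G)$ at $z_j$.
Since $F$ is good, Lemma~\ref{interpol} shows that these $N$ functionals are linearly independent.
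Let $\Lambda$ be their sum.
From $\Lambda(F)=0$ it follows that each representing measure is a combination of the measures $v_jv_j^*\delta_{z_j}$.
By independence it is unique, so $\car(\Lambda)=N$.

For arbitrary $\Lambda\in\fL$ and $x\in\cX$, Proposition~\ref{count} applies to $\Lambda_x$ by Lemma~\ref{maxmass}.
Since $\Car(\Lambda)\leq\Car(\Lambda_x)+q$, the upper bound follows.

Now suppose that $N>b(m)$ and assume that $\car(\Lambda)>N$ for some $\Lambda\in\fL$.
The set where $\car\leq N$ is closed, so we can take $\Lambda$ to be an inner point of $\fL$.
For each $x\in\cX$ we have $\car(\Lambda_x)\geq N$.
This excludes the second alternative in Proposition~\ref{count}.
Hence $\cW(\Lambda_x)$ consists of exactly $N$ points, and each of them is an atom of every representing measure of $\Lambda_x$.
Moreover, $x\notin\cW(\Lambda_x)$.

Let $x_n\to x$.
Then $\Lambda_{x_n}\to\Lambda_x$ by Lemma~\ref{maxmass}.
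Along a subsequence, the atoms and masses of representing measures of $\Lambda_{x_n}$ converge.
The limit represents $\Lambda_x$, so the $N$ limit points are the points of $\cW(\Lambda_x)$.
Thus $x\mapsto\cW(\Lambda_x)$ is a continuous map into the space of $N$-element subsets of $\cX$.
On the universal cover $\mathbb S^2$ of $\cX$ we can therefore number these points continuously as $\zeta_1,\dotsc,\zeta_N\colon\mathbb S^2\to\cX$.
Note that $N\geq2$.

In case (S), consider the three maps $\mathrm{id},\zeta_1,\zeta_2$.
In case (P), consider $\mathrm{id}$, $-\mathrm{id}$, and a lift of $\zeta_1$ to $\mathbb S^2$.
In either case we have three self-maps of $\mathbb S^2$, no two of which agree at any point.
If two self-maps agree nowhere, each is homotopic to the negative of the other, so their degrees are opposite.
Hence all three degrees are zero.
This contradicts $\deg\mathrm{id}=1$.
\end{proof}

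We write $B_{\mathrm P}$ and $B_{\mathrm S}$ when the two cases have to be distinguished.

\begin{cor}\label{maincor}
In case \textup{(P)} let $qd\geq12$, and in case \textup{(S)} let $qd$ be sufficiently large.
Then $\car(q,d)=B(qd)$ and $B(qd)\leq\Car(q,d)\leq B(qd)+q$.
\end{cor}
\begin{proof}
We have to check that $B(m)>b(m)$.
In case (P) this means $B_{\mathrm P}(2k)-k^2>k$.
By Lemma~\ref{growth}, the left-hand side is nondecreasing in $k$.
By \cite[Section~1.2]{BDIM}, $B_{\mathrm P}(2k)\geq45,59,78,98,123$ for $k=6,\dotsc,10$.
This settles $6\leq k\leq11$.
By \cite{CLR}, $B_{\mathrm P}(6j)\geq10j^2$.
Hence $B_{\mathrm P}(2k)-k^2\geq\lfloor k/3\rfloor^2>k$ for $k\geq12$.

Restricting ternary forms to the sphere we get
\begin{equation}\label{sphere}
B_{\mathrm S}(m)\geq2B_{\mathrm P}(2\lfloor m/2\rfloor).
\end{equation}
By \eqref{bdim}, this exceeds $b(m)=(m^2+m)/2$ for large $m$.
\end{proof}

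\section{Some examples}\label{examples}

\begin{exm}
The Robinson sextic is not the determinant of a positive semidefinite real symmetric $3\times3$-matrix of quadratic forms \cite[Theorem~1.1]{BrueserK}.
So ``Hermitian'' cannot be replaced by ``real symmetric'' in Theorem~\ref{detthm}(a).
\end{exm}

\begin{exm}
Consider ternary quadratic forms.
For $q=1$, three atoms always suffice by the spectral theorem.
Hence diagonal moment data of size $q$ need at most $3q$ atoms.
The bound \eqref{richter} is $6q^2$.
By Corollary~\ref{maincor}, the true number is $B_{\mathrm P}(2q)$ for $q\geq6$.
For $q=10$ the estimates of \cite{BDIM} give $123\leq\car(10,2)\leq136$ and $\Car(10,2)\leq146$, to be compared with $30$ and $600$.
\end{exm}

\begin{exm}
In case (S) with $d=1$, the dual of $\cE$ is the space of Hermitian operators on $\dC^2\otimes\dC^q$, and $\ell_{z,v}$ corresponds to $zz^*\otimes vv^*$.
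Hence $\Car(q,1)$ is the maximal length of a separable state on $\dC^2\otimes\dC^q$.
For large $q$ it lies between $B_{\mathrm S}(q)$ and $B_{\mathrm S}(q)+q$.
By \cite[Corollary~2.6]{BDIM}, $B_{\mathrm S}(2k)\leq3k^2-2k+2$, and this number is at least $b(2k)$.
So Theorem~\ref{main}, \eqref{sphere}, and \eqref{bdim} give
\[
\tfrac23q^2-o(q^2)\leq\Car(q,1)\leq\tfrac34q^2+2\qquad\text{for even }q.
\]
Carath\'eodory's theorem gives $4q^2$.
\end{exm}

\begin{exm}\label{nvar}
Let $\cX=\dR^n$, $n\geq2$, and let $E$ be the polynomials of degree at most $d$, where $d\geq2$ is even.
Set $a:=\lceil d/4\rceil$ and $k:=d/2-1$, so that $2a+k\leq d$.
Take the matrix $F$ from the proof of Theorem~\ref{main} in case (P), with entries of degree $2a$.
Dehomogenize it in an affine chart which contains all zeros of $\det F$, and consider
\[
F(x_1,x_2)+\sum_{i=3}^n\prod_{l=0}^k(x_i-l)^2\,I_q\in\cH_q(E).
\]
The moment functionals which annihilate this element form a cone generated by finitely many functionals $\ell_{x,v}$ at distinct points.
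Testing with $G(x_1,x_2)p(x_3,\dotsc,x_n)$, where $\deg G\leq2a$ and $\deg p\leq k$, shows that this cone has dimension at least $B_{\mathrm P}(2qa)\binom{k+n-2}{n-2}$.
A general element $\Lambda$ of the cone is not in the span of fewer generators than its dimension.
Since $B_{\mathrm P}(2qa)\geq q^2a^2$ by Lemma~\ref{growth}, we obtain
\[
\car(\Lambda)\geq q^2\Bigl\lceil\frac d4\Bigr\rceil^2\binom{d/2+n-3}{n-2}.
\]
Thus, for every $n\geq2$, the bound \eqref{richter} is sharp up to a factor depending only on $n$, uniformly in $q$ and $d$.
\end{exm}

\end{document}
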